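\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}

\title{A Bianchi-Egnell Stability Estimate for the Sharp Michael-Simon Inequality on Submanifolds of Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{abstract}
Case and Mengesha recently showed that the sharp Sobolev Inequality holds, with a mean curvature term, on every immersed submanifold of Euclidean space of dimension $n\ge3$. We prove a Bianchi-Egnell Stability Estimate for this inequality in which both the function and the submanifold vary. The deficit is comparable to the squared distance of the pair from a round sphere carrying an extremal. The constant is computable and depends only on $n$, and nothing is assumed about the curvature, the topology or the codimension. Off a set whose measure is at most a constant times the deficit, the submanifold is a graph over the sphere. For the gradient and mean curvature terms of the distance we obtain a constant of the optimal order $1/n$. The proof of the main estimate uses no compactness, rearrangement or spectral analysis: we test the inequality on the product of the given function and a random extremal.
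\end{abstract}

\subsection{The Sharp Sobolev Inequality}

Throughout, $n\ge3$ and
\[
q=\frac{2n}{n-2},\qquad \gamma=\frac{n-2}2,\qquad c_n=\frac{n(n-2)}4,\qquad S_n=c_n|\Sp^n|^{2/n}.
\]
Aubin [3] and Talenti [24] proved that $\|\nabla\varphi\|_2^2\ge S_n\|\varphi\|_q^2$ on $\R^n$. The extremals are the multiples of
\begin{equation}\label{Bubble}
F_{\lambda,x_0}(x)=\Big(\frac{2\lambda}{1+\lambda^2|x-x_0|^2}\Big)^{\gamma}.
\end{equation}

\subsection{Bianchi and Egnell's Stability Estimate}

Brezis and Lieb [10] asked whether the deficit controls the distance to the extremals. The answer was given in [7].

\begin{thm}[Bianchi-Egnell Stability Estimate]\label{BE}
There is $\alpha>0$, depending only on $n$, such that
\[
\|\nabla\varphi\|_2^2-S_n\|\varphi\|_q^2\ge\alpha\inf_{c,\lambda,x_0}\|\nabla(\varphi-cF_{\lambda,x_0})\|_2^2\qquad\text{for all }\varphi\in\dot H^1(\R^n).
\]
\end{thm}

Seuffert [23] extended this to complex-valued functions on weighted half-spaces of continuous dimension. Dolbeault, Esteban, Figalli, Frank and Loss [14] proved it with an explicit constant of the optimal order $1/n$. These proofs combine the spectrum of a linearized operator with a passage from local to global, by Concentration Compactness or by rearrangement.

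Less is known when the space varies. Engelstein, Neumayer and Spolaor [16] proved stability for Yamabe minimizers, with a constant and an exponent that depend on the manifold. Fathi and Violo [17] obtained estimates under a curvature-dimension condition, which concern the distribution of the function.

\subsection{Case and Mengesha's Extension of the Sharp Sobolev Inequality to Submanifolds}

By a \emph{submanifold} we mean a smoothly immersed $n$-manifold $\Sigma$ without boundary. It need not be complete, connected or orientable. Functions on $\Sigma$ are complex-valued, Lipschitz and compactly supported, unless we say otherwise. The Sobolev Inequality on submanifolds goes back to Allard [1] and to Michael and Simon [22]. Brendle [9] found its sharp $L^1$ form in codimension at most two. The sharp $L^2$ form is due to Case and Mengesha [11].

\begin{thm}[Sharp Michael-Simon Inequality]\label{MS}
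If $\Sigma$ is a submanifold of $\R^N$ with mean curvature vector $H=\Delta_\Sigma x$, then
\begin{equation}\label{MSE}
\mathcal Q(\varphi):=\int_\Sigma|\nabla\varphi|^2+\frac{n-2}{4n}|H|^2|\varphi|^2\ \ge\ S_n\|\varphi\|_q^2.
\end{equation}
\end{thm}

The inequality is conformally invariant, and we will mostly work on the sphere. Let $x:\Sigma\to\Sp^N\subset\R^{N+1}$ be an immersion, and define its normalized mean curvature $h$ by $\Delta_\Sigma x=-nx+nh$. In this setting, integrals and norms refer to the volume measure divided by $|\Sp^n|$, which we call $V$. Put
\[
D(u)=\int c_n^{-1}|\nabla u|^2+|h|^2|u|^2,\qquad \En(u)=D(u)+\|u\|_2^2,\qquad \delta(u)=\En(u)-\|u\|_q^2.
\]
Then Theorem \ref{MS} takes the form $\delta(u)\ge0$.

A M\"obius map $\Phi$ of $\Sp^N$ with conformal factor $W$ sends the pair $(x,u)$ to $(\Phi\circ x,W^{-\gamma}u)$. This preserves $\En(u)$ and the measure $|u|^q\dd V$. The model extremal is a constant function on a great $n$-sphere. We call the pair \emph{balanced} if $\int x|u|^q=0$. By Hersch's lemma [20], every pair has a balanced M\"obius image.

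\subsection{The Main Theorem}

Let $P\subset\R^{N+1}$ be a subspace of dimension $n+1$. We identify subspaces with their orthogonal projections and set
\[
z=P^\perp x,\qquad \tau=|z|^2+|\nabla z|^2 .
\]
Thus $\tau$ is the squared height plus the squared tilt of $\Sigma$ relative to the great sphere $\Gamma=P\cap\Sp^N$. For $\|u\|_q=1$, let $\Sigma_u=\{|u|>1/2\}$. For a complex number $\zeta$ of modulus one, define
\begin{equation}\label{Dist}
\dist(u;P,\zeta)^2=D(u)+\int\tau|u|^2+\int|u-\zeta\mathbf 1_{\Sigma_u}|^2+|V(\Sigma_u)-1|.
\end{equation}
Finally, let $\dist(\Sigma,u)$ be the infimum of $\dist(u;P,\zeta)$ over $P$, $\zeta$ and all M\"obius images of the pair. The weights in (\ref{Dist}) are needed, since the deficit does not see $\Sigma$ off the support of $u$.

\begin{thm}[Bianchi-Egnell Estimate on Submanifolds]\label{Main}
There is a computable $\alpha_n>0$, depending only on $n$, such that for every $N\ge n$, every submanifold $\Sigma$ of $\Sp^N$ and every $u$ with $\|u\|_q=1$,
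\[
\alpha_n\dist(\Sigma,u)^2\le\delta(u)\le\dist(\Sigma,u)^2 .
\]
More precisely, if the pair is balanced, then $\alpha_n\dist(u;P,\zeta)^2\le\delta(u)$ for some $P$ and $\zeta$.
\end{thm}

The upper bound shows that the exponent $2$ cannot be lowered. For $\Sigma=\Sp^n$ the quantity (\ref{Dist}) controls $\|u-\zeta\|_{H^1}^2$, so Theorem \ref{BE} is a special case.

The deficit controls the mean curvature only in $L^2$, which is below the range of Allard's regularity theorem [1]. Nevertheless, $\Sigma_u$ covers most of $\Gamma$ exactly once. Let $\sigma$ be the uniform probability measure on $\Gamma$, and let $\pi(x)=Px/|Px|$.

\begin{thm}\label{Graph}
Let the pair be balanced, let $\|u\|_q=1$, and let $P$ be given by Theorem \ref{Main}. There are measurable sets $\Sigma_0\subset\Sigma_u$ and $G\subset\Gamma$ such that $\pi:\Sigma_0\to G$ is a bijection and
\[
V(\Sigma_u\setminus\Sigma_0)+\sigma(\Gamma\setminus G)\le C_n\,\delta(u).
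\]
\end{thm}

We do not determine the order of $\alpha_n$ as $n\to\infty$. We do so for the term $D(u)$, and we state that result in Euclidean space.

\begin{thm}\label{Dim}
There is an absolute constant $c>0$ such that, on every submanifold $\Sigma$ of $\R^N$,
\[
\mathcal Q(\varphi)-S_n\|\varphi\|_q^2\ge\frac cn\,\inf_{\lambda>0,\;x_0\in\R^N}\int_\Sigma F_{\lambda,x_0}^2\Big|\nabla\frac{\varphi}{F_{\lambda,x_0}}\Big|^2+\frac{n-2}{4n}\Big|H+\frac{2n\lambda^2(x-x_0)^\perp}{1+\lambda^2|x-x_0|^2}\Big|^2|\varphi|^2 .
\]
Here $\perp$ denotes the component normal to $\Sigma$. The factor $c/n$ cannot be replaced by anything larger than $(4\log2)/n$.
\end{thm}

On $\Sp^n$ itself, improvements of the gradient term for balanced functions go back to Chang and Yang [12]. Their sharp forms were found recently by Frank, Jin, Wang and Xiong [18] and by Wei, Yan and Ye [25].

\subsection{Outline of Proof of Theorem \ref{Main}}

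There is no fixed operator to diagonalize here, and no fixed function space in which to seek compactness. We proceed as follows.

\textit{First Consequences of the Sharp Inequality:} We bound the last two terms of (\ref{Dist}) by a multiple of $\delta+D$.

\textit{The Second Moments Control the Height and the Tilt:} We bound the second term by means of $\delta+D$ and a number $K$, which compares the second moments of $|u|^q\dd V$ with those of a great sphere.

\textit{Multiplication by a Random Extremal:} We apply the inequality to $uf_t$, where $f_t$ is essentially $(1-t\,\xi\cdot x)^{-\gamma}$ and $\xi$ is a random vector. The expected deficit contains $-t^2D$ and $-t^4K$ with positive coefficients. If $u=1$ on a great sphere, then $uf_t$ is again an extremal. For this reason the remainder is of order $t^6$ times the quantity to be estimated, and it can be absorbed when $t$ is small.

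The terms of order $t^2$ reproduce the argument of Frank and Lieb [19], on which [11] is based. Test functions of this shape were used by Bakry and Ledoux [5]. Averages of deficits appear in [18] and, for the logarithmic Sobolev Inequality, in the work of Eldan, Lehec and Shenfeld [15]. The matrix of second moments plays an important part in [25].

\subsection{An Application to the Willmore-Chen Inequality}

Taking $\varphi=1$ in (\ref{MSE}) shows that round spheres minimize $\int|H|^2$ among closed submanifolds of given volume [11]. For surfaces, sharp stability results were proved by De Lellis and M\"uller [13], Lamm and Sch\"atzle [21], and Bi and Zhou [6]. In higher dimensions we obtain the following.

\begin{cor}\label{Willmore}
Let $\Sigma$ be a closed submanifold of $\R^N$ of volume $|\Sp^n|$. There is a round $n$-sphere $S\subset\R^N$ of radius one such that
\[
\int_\Sigma\min\Big\{1,\ \inf_{p\in S}\big(|x-p|^2+\|T_x\Sigma-T_pS\|^2\big)\Big\}\le C_n\Big(\int_\Sigma\frac{|H|^2}{n^2}-|\Sp^n|\Big).
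\]
\end{cor}

\section{First Consequences of the Sharp Inequality}

In Sections 2--5, the letters $c$ and $C$ and the constants in $O(\cdot)$ depend only on $n$. The norm of a matrix is its Hilbert-Schmidt norm.

We begin with some identities. By the Gauss equation, the zeroth order coefficient in both $\mathcal Q$ and $c_n\En$ equals $\frac{n-2}{4(n-1)}(\mathrm{Scal}+|\mathring{\mathrm{II}}|^2)$. This gives the conformal invariance. For a real Lipschitz function $f$,
\begin{equation}\label{Product}
\En(uf)=\int f^2e(u)+c_n^{-1}\int\nabla|u|^2\cdot f\nabla f+c_n^{-1}\int|u|^2|\nabla f|^2,
\end{equation}
where $e(u)$ is the integrand of $\En(u)$. Since $\sum x_i^2=1$, $\sum|\nabla x_i|^2=n$ and $n/c_n=q-2$, it follows that
\begin{equation}\label{FL}
\sum_i\En(x_iu)=\En(u)+(q-2)\|u\|_2^2 .
\end{equation}

For completeness, we recall from [11] why $\delta\ge0$. It suffices to consider real $u$. Suppose that the infimum of $\En(u)/\|u\|_q^2$ over $H^1_0(\Omega)$ is less than one, for some smooth relatively compact open $\Omega\subset\Sigma$. By Aubin's argument [4] there is a minimizer $u$, which we normalize and balance. Summing its second variations in the directions $x_iu$ gives $\sum\En(x_iu)\ge(q-1)\En(u)$. By (\ref{FL}), $D(u)=0$. So $u$ is locally constant and is supported on closed minimal components of $\Sigma$. Each of these has $V\ge1$, by the monotonicity formula for its cone. Hence $\|u\|_2\ge\|u\|_q$, a contradiction.

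From now on $\|u\|_q=1$. We write $\delta=\delta(u)$ and $D=D(u)$, and set
\[
\mathrm d\mu=|u|^q\dd V,\qquad \mathrm d\nu=|u|^2\dd V,\qquad\varepsilon=\delta+D.
\]
Then $\mu(\Sigma)=1$ and $\nu(\Sigma)=1+\delta-D$. Since $1-\frac2q=\frac2n$,
\begin{equation}\label{VolId}
\delta-D=\int\Big(|u|^2-\frac2q|u|^q\Big)-\frac2n .
\end{equation}
The integrand is at most $\min\{2/n,|u|^2\}$. Therefore $\delta\le\dist(u;P,\zeta)^2$ for all $P$ and $\zeta$, which is the upper bound in Theorem \ref{Main}.

On the other hand, $\tau\le n+1$ and $V(\Sigma_u)\le2^q$, so that $\dist(u;P,\zeta)^2\le C(1+\delta)$. In proving the lower bound we may therefore assume that $\delta\le1$, and hence that $\varepsilon\le3$. We also assume that the pair is balanced. These assumptions remain in force through Section 4.

\begin{lm}\label{Level}
There is $\zeta$ with $|\zeta|=1$ such that
\begin{equation}\label{LevelEst}
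\int|u-\zeta\mathbf 1_{\Sigma_u}|^2+|V(\Sigma_u)-1|+\int\big(|u|^{q/2}-|u|\big)^2\le C\varepsilon .
\end{equation}
Moreover, for every bounded function $k$,
\begin{equation}\label{MuNu}
\int|k|\dd|\mu-\nu|\le C\sqrt\varepsilon\,\|k\|_{L^2(\mu)}+C\varepsilon\|k\|_\infty .
\end{equation}
\end{lm}

\begin{proof}
Let $\beta$ be a real Lipschitz function with $|\beta|\le1$ and $|u||\nabla\beta|\le2|\nabla u|$. Put $s=\frac14(\beta-\int\beta\dd\mu)$ and $u_\pm=u(1\pm s)^{1/q}$. Then $\|u_\pm\|_q=1$ and $D(u_\pm)\le CD$. Since $\delta(u_\pm)\ge0$,
\[
1\le CD+\int(1\pm s)^{2/q}\dd\nu\le CD+1+\delta\pm\frac2q\int s\dd\nu-c\int s^2\dd\nu .
\]
Using both signs, we find
\begin{equation}\label{sEst}
\Big|\int s\dd\nu\Big|+\int s^2\dd\nu\le C\varepsilon .
\end{equation}

First take $\beta=\min\{|u|,2\}-1$. As $|\nu(\Sigma)-1|\le\varepsilon$, the first term in (\ref{sEst}) gives $\int\beta\,(|u|^q-|u|^2)\le C\varepsilon$. The integrand is nonnegative, and we obtain
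\begin{equation}\label{Three}
\int_{|u|\le1/2}|u|^2+\int_{1/2<|u|<2}(|u|-1)^2+\int_{|u|\ge2}|u|^q\le C\varepsilon .
\end{equation}
This bounds the third term of (\ref{LevelEst}). The function $r^2-\frac2qr^q$ has value $2/n$ and derivative zero at $r=1$. So (\ref{VolId}) and (\ref{Three}) bound the second term.

Next let $\beta$ be the real or the imaginary part of $T=u/\max\{|u|,1/2\}$. By (\ref{sEst}), $\int|T-\zeta_0|^2\dd\nu\le C\varepsilon$ for some constant $\zeta_0$. Let $\zeta$ be a point of the unit circle nearest to $\zeta_0$. On $\Sigma_u$ we have $|T|=1$, and so $|u-\zeta|\le\big||u|-1\big|+2|T-\zeta_0|$. With (\ref{Three}), this bounds the first term.

Finally, put $\omega=\big||u|^{q/2}-|u|\big|$. Then $\big||u|^q-|u|^2\big|\le2\omega|u|^{q/2}+\omega^2$, and (\ref{MuNu}) follows by Cauchy-Schwarz.
\end{proof}

\section{The Second Moments Control the Height and the Tilt}

Let $\Pi_x$ be the orthogonal projection onto $\R x\oplus T_x\Sigma$, which has rank $n+1$. Then
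\begin{equation}\label{Tau}
\tau=\tr(P^\perp\Pi_x)=\tr(P\,\Pi_x^\perp)=\tfrac12\|\Pi_x-P\|^2 .
\end{equation}
On $\{u\ne0\}$ define $w=nh+2\nabla|u|/|u|$. Its two summands are orthogonal and $4c_n\le n^2$, so $\int|w|^2\dd\nu\le n^2D$. For a smooth map $Y:\Sigma\to\R^{N+1}$, the divergence theorem gives
\begin{equation}\label{FirstVar}
\int\dv_\Sigma Y\dd\nu=\int Y\cdot(nx-w)\dd\nu .
\end{equation}
For $Y=Ax$ with $A$ symmetric, this reads
\begin{equation}\label{LinVar}
\int\big[(n+1)\,x\cdot Ax-\tr(A\Pi_x)\big]\dd\nu=\int w\cdot Ax\dd\nu .
\end{equation}
We introduce
\[
M=\int xx^T\dd\mu,\qquad K=\frac1{n+1}-\|M\|^2 .
\]

\begin{lm}\label{Plane}
There is a subspace $P$ of dimension $n+1$ such that $X:=\int\tau\dd\mu$ satisfies
\[
X\le2(n+1)^2K+C\varepsilon .
\]
\end{lm}

\begin{proof}
Let $\bar\Pi=\int\Pi_x\dd\mu$ and $X_0=\int\|\Pi_x-\bar\Pi\|^2\dd\mu=n+1-\|\bar\Pi\|^2$. Choose $P$ to be one of the projections $\Pi_x$ with $\|P-\bar\Pi\|^2\le X_0$. By (\ref{Tau}), $X=\frac12(X_0+\|P-\bar\Pi\|^2)\le X_0$. By (\ref{MuNu}),
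\begin{equation}\label{TauNu}
\int\tau\dd\nu\le C(X+\varepsilon).
\end{equation}

Let $R=(n+1)M-\bar\Pi$, so that $\tr R=0$. If $\nu$ is replaced by $\mu$, the left side of (\ref{LinVar}) becomes $\tr(AR)$. Its integrand is bounded by $C\|A\|$, so (\ref{MuNu}) gives $\|R\|\le C\sqrt\varepsilon$. For $A=P^\perp$ the integrand is $(n+1)|z|^2-\tau$, and $Ax=z$. In that case (\ref{MuNu}) and (\ref{TauNu}) give
\[
|\tr(P^\perp R)|\le C\sqrt{\varepsilon X_0}+C\varepsilon .
\]
The same bound then holds for $\tr(\bar\Pi R)=\tr((\bar\Pi-P)R)-\tr(P^\perp R)$. Therefore
\[
(n+1)^2K=n+1-\|\bar\Pi+R\|^2=X_0-2\tr(\bar\Pi R)-\|R\|^2\ge\tfrac12X_0-C\varepsilon .\qedhere
\]
\end{proof}

We fix this $P$ and put
\[
\Xi=\delta+D+X .
\]
Note that $\Xi\le C$. Our goal is to show that $\Xi\le C\delta$.

\begin{lm}\label{Moments}
For every unit vector $e\in P$ and every integer $k\ge0$,
\[
\Big|\int(e\cdot x)^k\dd\mu-\int_\Gamma(e\cdot x)^k\dd\sigma\Big|\le Ck\sqrt\Xi .
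\]
\end{lm}

\begin{proof}
Let $\ell=e\cdot x$ and $m_k=\int\ell^k\dd\mu$. Then $m_0=1$ and $m_1=0$. By (\ref{Tau}), $1-\ell^2-|\nabla\ell|^2=|\Pi_x^\perp e|^2$ lies in $[0,\tau]$. For $k\ge2$ take $Y=\ell^{k-1}e$ in (\ref{FirstVar}), divide by $n+k-1$, and use (\ref{MuNu}) and (\ref{TauNu}). The result is
\[
m_k=\frac{k-1}{n+k-1}\,m_{k-2}+O(\sqrt\Xi),
\]
uniformly in $k$. The moments of $\sigma$ satisfy the same recursion without error.
\end{proof}

\section{Multiplication by a Random Extremal and Proof of Theorem \ref{Main}}

Identify $P$ with $\R^{n+1}$. Let $y\in P$ be a random vector that equals $0$ with probability $2/(n+3)$ and is otherwise uniform on the sphere of radius $\sqrt{n+3}$. Its law is orthogonally invariant, $\E|y|^2=n+1$, and $\E|y|^4=(n+1)(n+3)$. So $y$ is bounded, and its moments of order at most five are those of a standard Gaussian.

Let $g$ be an independent standard Gaussian in $P^\perp$, and let $\xi=y+g$. The moments of $\xi$ of order at most five are those of a standard Gaussian in $\R^{N+1}$.

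Fix a smooth positive function $\psi$ on $\R$ with $\psi(s)=(1-s)^{-\gamma}$ for $|s|\le1/2$ and $\psi(s)=1$ for $|s|\ge1$. For $|t|\le t_0:=1/(2\sqrt{n+3})$, set
\[
f_t=\psi(t\,\xi\cdot x).
\]

\begin{prop}\label{Expansion}
There are functions $a$ and $b$, depending only on $n$, with $a(t)+b(t)\le C$ and $b(t)\ge ct^2$, such that for $|t|\le t_0$,
\[
\E\,\delta(uf_t)=\big(a(t)+b(t)\big)\delta-b(t)D-\frac{(n-2)(n+1)^2}2\,t^4K+O(t^6\,\Xi).
\]
\end{prop}

The next lemma is what makes the remainder independent of the codimension. At a point of $\Sigma$, choose an orthonormal basis $e_1,\dots,e_n$ of $T_x\Sigma$, and let
\[
v=(v_0,v')=(\xi\cdot x,\ \xi\cdot e_1,\dots,\xi\cdot e_n)\in\R^{n+1}.
\]

\begin{lm}\label{Compare}
If $\Lambda\in C^2(\R^{n+1})$ and $|\nabla\Lambda(p)|+\|\nabla^2\Lambda(p)\|\le L(1+|p|)^{10}$ for all $p$, then
\[
\big|\E\big(\Lambda(v)-\Lambda(y)\ \big|\ |y|\big)\big|\le CL\,\tau(x).
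\]
\end{lm}

\begin{proof}
Let $U$ be the matrix with columns $x,e_1,\dots,e_n$, and let $B=U^TP^\perp U$. Then $0\le B\le I$ and $\tr B=\tau$. We use the polar decomposition of $U^T|_P$ and the orthogonal invariance of $y$. Given $|y|$, they show that $v=U^T\xi$ has the law of
\[
(I-B)^{1/2}y+B^{1/2}g'=:y+p,
\]
where $g'$ is an independent standard Gaussian in $\R^{n+1}$. We have $|\E(p\,|\,y)|\le C\tau$ and $|p|\le C\sqrt\tau\,(1+|g'|)$. The lemma follows from Taylor's formula at $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Expansion}]
\textit{\underline{Step 1:} The energy.} The three quantities that enter (\ref{Product}) are
\[
f_t^2=\psi(tv_0)^2,\qquad f_t\nabla f_t=t\,(\psi\psi')(tv_0)\,v',\qquad|\nabla f_t|^2=t^2\psi'(tv_0)^2|v'|^2 .
\]
If $v$ is replaced by $y$, their expectations no longer depend on the point. The second one is zero, and we call the other two $a(t)$ and $c_nb(t)$. Since $|t||y|\le1/2$, we have $a+b\le C$ and $b(t)\ge ct^2$.

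Consider the error made in each of the three replacements, as a function of $t$. For $j\le5$, its $j$-th derivative at $t=0$ is a difference of moments of order $j$ of $v$ and of $y$, so it vanishes. By Lemma \ref{Compare}, its sixth derivative is $O(\tau)$ on $[-t_0,t_0]$. Each error is therefore $O(t^6\tau)$. By (\ref{TauNu}) and the boundedness of $\tau$,
\[
\int\tau\,\big(e(u)+\big|\nabla|u|^2\big|+|u|^2\big)\le C\,\Xi .
\]
Hence
\begin{equation}\label{Energy}
\E\,\En(uf_t)=(a+b)(1+\delta)-bD+O(t^6\,\Xi).
\end{equation}

\textit{\underline{Step 2:} The Taylor coefficients of the norm.} Let
\[
Z_t=\int f_t^q\dd\mu,\qquad Z_t^0=\int_\Gamma(1-t\,y\cdot x)^{-n}\dd\sigma,\qquad\mathcal N(t)=\E\big[Z_t^{2/q}-(Z_t^0)^{2/q}\big].
\]
Note that $Z_t^0=\E(\psi(ty_0)^q\,|\,|y|)$. On $\Gamma$ the function $f_t$ equals $(1-t\,y\cdot x)^{-\gamma}$, which is an extremal. Step 1 applies to the pair $(\Gamma,1)$ without error, so
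\begin{equation}\label{Round}
\E\,(Z_t^0)^{2/q}=a+b .
\end{equation}

The function $\mathcal N$ is smooth and even. Put $M_k=\int(\xi\cdot x)^k\dd\mu$. Since the pair is balanced, $M_1=0$, and the Taylor polynomial of degree four of $Z_t^{2/q}$ is
\[
1+\frac2q\sum_{k=2}^4\binom{n+k-1}kt^kM_k-\frac1q\Big(1-\frac2q\Big)\binom{n+1}2^2t^4M_2^2 .
\]
The numbers $\E M_k$ are moments of a standard Gaussian, so they are the same for $\mu$ as for $\sigma$. Also $\E M_2^2=\E(\xi\cdot M\xi)^2=1+2\|M\|^2$, while for $\sigma$ this number is $1+2/(n+1)$. The Taylor polynomial of degree five of $\mathcal N$ is therefore
\begin{equation}\label{Quartic}
\frac2q\Big(1-\frac2q\Big)\binom{n+1}2^2t^4K=\frac{(n-2)(n+1)^2}2\,t^4K .
\end{equation}

\textit{\underline{Step 3:} The remainder.} We claim that $|\mathcal N^{(6)}|\le C\,\Xi$ on $[-t_0,t_0]$. Both $Z_t$ and $Z_t^0$ stay in a fixed compact subset of $(0,\infty)$. We can thus write
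\begin{equation}\label{Split}
Z_t^{2/q}-(Z_t^0)^{2/q}=\frac2q(Z_t^0)^{2/q-1}(Z_t-Z_t^0)+\Theta(Z_t,Z_t^0)(Z_t-Z_t^0)^2,
\end{equation}
where $\Theta$ is smooth and depends only on $n$. Let $0\le j\le6$.

In the first term, $Z_t^0$ is a function of $|y|$ with bounded $t$-derivatives. Integrating Lemma \ref{Compare} against $\mu$ gives $|\partial_t^j\,\E(Z_t-Z_t^0\,|\,|y|)|\le CX$. So this term contributes $O(X)$ to $\mathcal N^{(6)}$.

For the second term we show that
\begin{equation}\label{L4}
\big(\E\,|\partial_t^j(Z_t-Z_t^0)|^4\big)^{1/4}\le C\sqrt\Xi .
\end{equation}
Replacing $\xi$ by $y$ changes $\partial_t^jZ_t$ by at most $C\int|g\cdot x|(1+|g\cdot x|)^6\dd\mu$. The variable $g\cdot x$ is Gaussian with variance $|z|^2\le1$. By Minkowski's Inequality, the change has $L^4$ norm at most $C\int|z|\dd\mu\le C\sqrt X$. After the replacement, with $y=|y|e$, the difference $Z_t-Z_t^0$ becomes
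\[
\sum_{k\ge0}\binom{n+k-1}k(t|y|)^k\Big(\int(e\cdot x)^k\dd\mu-\int_\Gamma(e\cdot x)^k\dd\sigma\Big).
\]
As $|t||y|\le1/2$, Lemma \ref{Moments} bounds this series and its first six derivatives by $C\sqrt\Xi$. This proves (\ref{L4}).

Finally, $|\partial_t^jZ_t|\le C\int(1+|g\cdot x|)^6\dd\mu$, so $\partial_t^j\Theta(Z_t,Z_t^0)$ has $L^2$ norm at most $C$. By Leibniz's rule, H\"older's Inequality and (\ref{L4}), the second term of (\ref{Split}) contributes $O(\Xi)$. This proves the claim. The proposition follows from the claim and (\ref{Energy})--(\ref{Quartic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We have $\delta(uf_t)\ge0$, and Lemma \ref{Plane} gives $K\ge cX-C(\delta+D)$. So Proposition \ref{Expansion} yields
\[
ct^2D+ct^4X\le C\delta+Ct^4D+Ct^6X\qquad\text{for }0<t\le t_0 .
\]
Fix $t$, depending only on $n$, so small that the last two terms can be absorbed on the left. Then $\Xi\le C\delta$. By (\ref{LevelEst}) and (\ref{TauNu}), $\dist(u;P,\zeta)^2\le C\delta$. Every constant came from an explicit estimate, so $\alpha_n$ is computable.
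\end{proof}

\section{Proofs of Theorem \ref{Graph} and Corollary \ref{Willmore}}

The first proof follows the idea of Allard's strong constancy lemma [2].

\begin{proof}[Proof of Theorem \ref{Graph}]
Let $\Sigma'=\Sigma_u\cap\{|z|<1/2\}$, and let $m(\omega)$ be the number of points of $\Sigma'$ that $\pi$ maps to $\omega\in\Gamma$. Choose a cutoff $\chi=\chi_1(|u|)\chi_2(|z|)$, with fixed Lipschitz functions $0\le\chi_i\le1$, that equals one on $\Sigma'$ and vanishes unless $|u|>1/4$ and $|z|<3/4$. By Theorem \ref{Main}, the set $\{|u|\ge1/4\}\setminus\Sigma'$ has measure $O(\delta)$. Off this set $\nabla\chi=0$, and on it $|\nabla\chi|\le C(1+|\nabla u|^2)$. Hence
\begin{equation}\label{Cutoff}
\int|\nabla\chi|+\int\chi\,(\tau+|h|^2)+\int|\chi-\mathbf 1_{\Sigma'}|+\Big|\int\chi-1\Big|\le C\delta .
\end{equation}
Let $\rho$ be the image of $\chi\dd V$ under $\pi$. With $B$ as in Lemma \ref{Compare}, the Jacobian of $\pi$ is $|Px|^{-n-1}\det(I-B)^{1/2}$, which is $1+O(\tau)$ on the support of $\chi$. By the area formula, $\rho-m\sigma$ has total variation $O(\delta)$.

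For $k\in C^\infty(\Gamma)$, let $Y=(\nabla k)\circ\pi$. This field takes values in $P$ and is orthogonal to $x$, so
\[
\int\chi\dv_\Sigma Y=-\int\nabla\chi\cdot Y-n\int\chi\,h\cdot Y,\qquad|h\cdot Y|\le|h|\sqrt\tau\,|Y| .
\]
As a function of $x\in\R^{N+1}$, $Y$ has differential $\mathrm dY=|Px|^{-1}(\nabla^2k-\omega\otimes\nabla k)$, evaluated at $\omega=\pi(x)$. It satisfies $\mathrm dY\,x=0$ and $\mathrm dY=P\,\mathrm dY\,P$. Also $\|P\Pi_xP-P\|\le\tau$. So $\dv_\Sigma Y=\tr(\Pi_x\mathrm dY)$ differs from $\Delta k(\omega)$ by a linear expression in $\nabla^2k(\omega)$ and $\nabla k(\omega)$ with coefficients $O(\tau)$.

By (\ref{Cutoff}), there are then tensor-valued measures $A_2$ and $A_1$ on $\Gamma$, of total variation $O(\delta)$, with $\Delta\rho=\dv\dv A_2+\dv A_1$. Consequently
\[
(m-1)\sigma=\Delta^{-1}\dv\dv A_2+\Delta^{-1}\dv A_1+A_0,
\]
where $A_0$ also has total variation $O(\delta)$.

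Average this identity over rotations, against a smooth approximate identity on $SO(n+1)$. This makes the $A_i$ smooth and does not increase their total variations. The operators $\Delta^{-1}\dv\dv$ and $\Delta^{-1}\dv$ are classical pseudodifferential operators of order at most zero, so they are of weak type $(1,1)$. The averages of $m$ converge to $m$ in $L^1$, and we conclude that $\sigma(|m-1|>1/2)\le C\delta$.

Since $m$ is integer-valued almost everywhere, $G=\{m=1\}$ satisfies $\sigma(G)\ge1-C\delta$. Let $\Sigma_0=\Sigma'\cap\pi^{-1}(G)$. The area formula gives $V(\Sigma_0)\ge\sigma(G)-C\delta$, while $V(\Sigma_u)\le1+C\delta$.
\end{proof}

To return to Euclidean space, let $\Phi_{\lambda,x_0}:\R^N\to\Sp^N$ be the map $x\mapsto\lambda(x-x_0)$ followed by inverse stereographic projection. Its conformal factor $W$ satisfies $W^\gamma=F_{\lambda,x_0}$, and it sends $\varphi$ to $u=\varphi/F_{\lambda,x_0}$. Up to isometries of $\Sp^N$, every M\"obius image of the pair arises in this way.

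\begin{proof}[Proof of Corollary \ref{Willmore}]
Take $\varphi=1$, and choose $\lambda$ and $x_0$ so that the image pair is balanced. Then $\mu$ is the normalized Euclidean volume, and $\delta=|\Sp^n|^{-1}\int_\Sigma|H|^2/n^2-1$. We may assume that $\delta$ is small.

In terms of the point $x\in\Sp^N$ and the north pole $e$, we have $W=\lambda(1-e\cdot x)$ and $u=Wu^{q/2}$. By (\ref{LevelEst}), balancing, and the bound $\Xi\le C\delta$,
\[
(\lambda-1)^2+\lambda^2\int(e\cdot x)^2\dd\mu=\int(W-1)^2\dd\mu\le C\delta .
\]
Since $\int|z|^2\dd\mu\le C\delta$, Lemma \ref{Moments} with $k=2$ gives $|Pe|^2\le C\delta$. So there is a subspace $P'\subset e^\perp$ of dimension $n+1$ with $\int\|\Pi_x-P'\|^2\dd\mu\le C\delta$.

Where $\|\Pi_x-P'\|$ is small, the point $x$ and its tangent plane are within $C\|\Pi_x-P'\|$ of a point of $P'\cap\Sp^N$ and its tangent plane. The preimage of $P'\cap\Sp^N$ is a round $n$-sphere of radius $1/\lambda=1+O(\sqrt\delta)$. Near the equator, $\Phi_{\lambda,x_0}^{-1}$ has conformal factor comparable to one and bounded second differential, uniformly in $N$. The corollary follows.
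\end{proof}

\section{Proof of Theorem \ref{Dim}}

In this section all constants are absolute. The conformal factors of M\"obius maps are $W_b=\sqrt{1-|b|^2}/(1-b\cdot x)$ with $|b|<1$. In the corresponding image of the pair, $\|u\|_2^2$ and $D$ become
\begin{equation}\label{Db}
\Psi(b)=\int W_b^2\dd\nu,\qquad D_b=\int c_n^{-1}|\nabla u-\gamma u\nabla\log W_b|^2+|h-\nabla^\perp\log W_b|^2|u|^2 .
\end{equation}
Their sum is $\En(u)$. Put $\Psi_*(u)=\sup_b\Psi(b)$ and $D_*=\En-\Psi_*$. The same transformation rule applies to $\Phi_{\lambda,x_0}$, and it shows that Theorem \ref{Dim} asserts $\delta\ge(c/n)D_*$.

For the sharpness statement, let $\varphi=1$ on two unit spheres that are far apart. Then $\En=2$ and $\delta=2-2^{1-2/n}\le(4\log2)/n$. Each sphere contributes at most $1$ to $\Psi$, and the one farther from $x_0$ contributes $o(1)$, because $W\le1/|x-x_0|$. So $D_*\ge1-o(1)$.

By Theorem \ref{Main}, it suffices to prove the inequality for $n\ge n_0$. Let $\kappa=c/n$ and
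\[
J=\En-\kappa D_*=(1-\kappa)\En+\kappa\Psi_* .
\]
Suppose that the inequality fails. Passing to $|u|$, we find a relatively compact open set $\Omega\subset\Sigma$ such that the infimum $J_0$ of $J(u)/\|u\|_q^2$ over real $u\in H^1_0(\Omega)$ lies in $[1-\kappa,1)$. The functional $\mathcal F=J-J_0\|\cdot\|_q^2$ is nonnegative, continuous and homogeneous of degree two on $H^1_0(\Omega)$. We give this space the norm $\En^{1/2}$.

We use the variational principle of Borwein and Preiss [8] in a Hilbert space. It says that if $\mathcal F(u_0)<\inf\mathcal F+\eta^3$, then there are $u$ and $u_1$ within $2\eta$ of $u_0$ such that $\mathcal F(u)<\inf\mathcal F+\eta^3$ and $u$ minimizes $\mathcal F+\eta\,\En(\cdot-u_1)$. After normalization, this gives a sequence of functions $u$ with $\|u\|_q=1$ and $J(u)=J_0+o(1)<1$, such that
\begin{equation}\label{BP}
\mathcal F(u+v)\ge\mathcal F(u)+L(v)-o(1)\En(v)\qquad\text{for all }v,
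\end{equation}
where $L$ is linear and has norm $o(1)$. These properties are conformally invariant. We will show that $D_*(u)\to0$. Let $\theta>0$ be a small absolute constant.

\textit{\underline{Step 1:} If $c$ is small and $n_0$ is large, then $D_*(u)\le\theta$.} From $J(u)<1$ we get $\delta\le2\kappa$. Balance the pair and let $f=1+t\,g\cdot x$, where $g$ is now a standard Gaussian in $\R^{N+1}$. By (\ref{FL}),
\[
\E\,\En(uf)=(1+t^2)(1+\delta)+(q-2)t^2(1+\delta-D).
\]
Put $m=\int f^2\dd\mu=1+t^2\int(g\cdot x)^2\dd\mu$. Jensen's Inequality gives
\[
\|uf\|_q^2\ge m+\frac2n\Big(\int f^2\log f^2\dd\mu-m\log m\Big).
\]
We have $\E\,m\log m\le t^2+\frac32t^4$. At each point $g\cdot x$ is a standard normal variable, so $\E f^2\log f^2$ is a fixed function of $t$, asymptotic to $3t^2$ as $t\to0$. Since $\delta(uf)\ge0$, we obtain
\[
D\le\frac{Cn\delta}{t^2}+\frac2n+\omega(t),
\]
where $\omega$ is an absolute function that tends to zero with $t$. As $n\delta\le2c$, it suffices to choose first $t$, and then $c$ and $n_0$.

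\textit{\underline{Step 2:} The expansion of $\Psi_*$.} Consider any M\"obius image in which $D\le\theta$. There $\Psi:=\nu(\Sigma)$ lies in $[1/2,2]$. We now let $\hat\nu=\nu/\Psi$ and $M=\int xx^T\dd\hat\nu$. By (\ref{LinVar}), every eigenvalue of $M$ is at most $\frac1{n+1}+\sqrt{2\theta}\le\frac1{10}$.

The spherical gradient of $\log W_b$ has squared length at least $\frac14(|b|^2-(b\cdot x)^2)$, and $\gamma^2/c_n\ge1/3$. So the triangle inequality in (\ref{Db}) shows that $D_b\le2\theta$ is possible only for $|b|^2\le C\theta$. In particular, $\Psi_*$ is attained. We pass to an image in which it is attained at $b=0$. Then $D=D_*\le\theta$ and $\int x\dd\nu=0$.

For a unit vector $e$, let $u_s=u(1+s\,e\cdot x)$. For small $s$ and $|b|\le1/2$,
\[
\int W_b^2u_s^2=\Psi\,\big[1+s^2\,e\cdot Me+4s\,e\cdot Mb-b\cdot(I-3M)b+O(|s|^3+|b|^3)\big].
\]
For $s=0$ this is at most $\Psi\,(1-|b|^2/2)$ in the ball $|b|^2\le C\theta$. Outside that ball, $\Psi(b)\le\Psi-\theta$. Hence the maximizers for $u_s$ tend to $0$ as $s\to0$. Maximizing the quadratic part in $b$ gives
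\begin{equation}\label{PsiExp}
\Psi_*(u_s)=\Psi\,\big[1+s^2\,e\cdot\big(M+4M^2(I-3M)^{-1}\big)e\big]+o(s^2).
\end{equation}

\textit{\underline{Step 3:} The trace $T=\tr M^2(I-3M)^{-1}$ is at most $\frac1{n-2}+CD$.} Let $(e_i)$ be an orthonormal eigenbasis of $M$, with eigenvalues $\lambda_i$. Put $p_i=\int|\Pi_xe_i|^2\dd\hat\nu\in[0,1]$ and $r_i=(n+1)\lambda_i-p_i$. Then $\sum r_i=0$. By (\ref{LinVar}), $r_i=\int x_iw_i\dd\hat\nu$. So $r_i=0$ if $\lambda_i=0$, and $\sum_{\lambda_i>0}r_i^2/\lambda_i\le2n^2D$.

Let $\phi(\lambda)=\lambda/(1-3\lambda)$. Then $T=\sum\lambda_i\phi(\lambda_i)$ and $\sum\phi(\lambda_i)=1+3T$. Therefore
\[
(n-2)T=1-\sum\phi(\lambda_i)(1-p_i)+\sum\Big(\phi(\lambda_i)-\phi\big(\tfrac1{n+1}\big)\Big)r_i .
\]
On $[0,\frac1{10}]$ we have $0<\phi'\le3$, and $(n+1)|\lambda_i-\frac1{n+1}|\le|r_i|+1-p_i$. The last sum is thus at most
\[
\frac3n\sum r_i^2+\sum\lambda_i(1-p_i)^2+\frac9{4n^2}\sum_{\lambda_i>0}\frac{r_i^2}{\lambda_i}\le\sum\phi(\lambda_i)(1-p_i)+CnD .
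\]
This proves the bound on $T$.

\textit{\underline{Step 4:} Conclusion.} Let $\bar x=\int x\dd\mu$ and $\ell=e\cdot x$. Take $v=s\ell u$ in (\ref{BP}) and use (\ref{PsiExp}). The terms of first order in $s$ give
\[
J_0\,e\cdot\bar x=(1-\kappa)\En(u,\ell u)+o(1),
\]
where $\En(\cdot,\cdot)$ is the bilinear form of $\En$. As $\int\ell\dd\nu=0$, we have $|\En(u,\ell u)|\le D+\sqrt{2D/c_n}$. For small $\theta$ and large $n_0$, it follows that $|\bar x|^2\le D/4+o(1)$.

Now sum the terms of second order over an orthonormal basis of vectors $e$. By (\ref{FL}) and (\ref{PsiExp}),
\[
-o(1)\le(1-\kappa)\big(\En(u)+(q-2)\Psi\big)+\kappa\Psi(1+4T)-J_0\big(q-1-(q-2)|\bar x|^2\big).
\]
Step 3 gives $4T\le q-2+CD$. Also $\En(u)=\Psi+D$ and $\Psi+(1-\kappa)D=J_0+o(1)$. Substituting these, we find
\[
\Big((q-2)\Big(\frac34-\kappa\Big)-C\kappa\Big)D\le o(1).
\]
Since $q-2\ge4/n$ and $\kappa=c/n$, the coefficient is positive when $c$ is small. So $D_*(u)\to0$. But then $J_0=\lim(\En(u)-\kappa D_*(u))\ge1$, a contradiction. This proves Theorem \ref{Dim}. \qed

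\end{document}
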